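\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\FT}{\mathcal{FT}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}

\title[The $SO(4,\C)$-character variety of $F_2$]
{The $SO(4,\C)$-character variety of $F_2$ and its trace algebras:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sikora found generators of the coordinate ring of the $SO(4,\C)$-character
variety of the free group $F_2$, as a module over the trace algebra and over the
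full trace algebra, and showed that the second set is irredundant. We give a
short proof of this theorem from the Fricke--Vogt trace coordinates for
$SL(2,\C)$. It needs no invariant theory of orthogonal groups, no computer
algebra, and no finite generating set of the full trace algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $G\subset GL(n,\C)$ be a reductive group and $\Gamma$ a finitely generated
group. The coordinate ring $\C[X_G(\Gamma)]$ of the $G$-character variety of
$\Gamma$ consists of the conjugation invariant regular functions on
$\Hom(\Gamma,G)$. Examples of such functions are
$$\tau_{g,V}(\rho)=\tr_V\rho(g),$$
where $g\in\Gamma$ and $V$ is a finite dimensional algebraic representation of
$G$. Together they generate the \emph{full trace algebra} $\FT_G(\Gamma)$. The
functions $\tau_g=\tau_{g,\C^n}$ alone generate the \emph{trace algebra}
$\T_G(\Gamma)$.

For even special orthogonal groups there are also invariants coming from the
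Pfaffian, cf.\ \cite{ATZ,S-gen}. For $G=SO(4,\C)$ and $g,h\in\Gamma$ they are
$$Q_4(g,h)(\rho)=\beta\big(\rho(g)-\rho(g)^T,\ \rho(h)-\rho(h)^T\big),$$
where, for skew-symmetric $4\times4$ matrices $Y$ and $Z$,
$$\beta(Y,Z)=\sum_{\pi\in S_4}\sgn(\pi)\,Y_{\pi(1)\pi(2)}Z_{\pi(3)\pi(4)}.$$

Let $F_2$ be free on $\gamma_1,\gamma_2$, and abbreviate
$$R=\C[X_{SO(4,\C)}(F_2)],\qquad \T=\T_{SO(4,\C)}(F_2),\qquad
\FT=\FT_{SO(4,\C)}(F_2).$$
The purpose of this note is a simpler proof of the following result of Sikora,
\cite[Thm.~2]{S-quo}.

\begin{theorem}[Proof in Sec.\ \ref{s_12} and \ref{s_3}]\label{main}\
\begin{enumerate}
\item The eight elements
\begin{gather*}
1,\quad Q_4(\gamma_1,\gamma_2),\quad Q_4(\gamma_1\gamma_2^{-1},\gamma_2),\quad
Q_4(\gamma_2\gamma_1^{-1},\gamma_1),\\
Q_4(g,g)\quad\text{for}\quad
g=\gamma_1,\ \gamma_2,\ \gamma_1\gamma_2,\ \gamma_1\gamma_2^{-1}
\end{gather*}
generate $R$ as a $\T$-module.
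\item The four elements in the first row generate $R$ as an $\FT$-module.
\item No one of these four is an $\FT$-linear combination of the other three.
In particular, $\FT\ne R$.
\end{enumerate}
\end{theorem}

An epimorphism $\Gamma\to F_2$ splits, so it induces a surjection
$\C[X_{SO(4,\C)}(\Gamma)]\to R$. This surjection carries the full trace algebra
into $\FT$. Hence, as in \cite{S-quo}:

\begin{corollary}
If $\Gamma$ maps onto $F_2$, then
$\FT_{SO(4,\C)}(\Gamma)\ne\C[X_{SO(4,\C)}(\Gamma)]$.
\end{corollary}

The corollary was extended to $SO(2n,\C)$, $n\ge2$, in \cite{S-not}, by a
reduction to Theorem \ref{main}. The only earlier proof of Theorem \ref{main}
known to us is the original one, and we owe our framework to it. The passage to
$SL(2,\C)\times SL(2,\C)$, the involution exchanging the two factors, the
formulas for $Q_4$, the identification of $\T$ with the invariants of that
involution, and the idea of looking at degree three all appear in
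\cite[Sec.~4--8]{S-quo}. We prove what we need of them anew, replacing the three
laborious steps of \cite{S-quo} as follows.
\begin{itemize}
\item The formula for $Q_4$ is obtained there by computer algebra from explicit
$4\times4$ matrices. Here it follows from $\Pf^2=\det$ (Lemma \ref{Q}).
\item The identification of $\T$ is deduced there, for all $SO(2n,\C)$ and all
free groups, from the invariant theory of $O(2n,\C)$ and Vinberg's normalization
theorem \cite{Vi}. In the case at hand it can be read off from the traces of
seven words and of their squares (Proposition \ref{T}).
\item Part (3) is proved there by first determining a finite generating set of
$\FT$. Here we write down three derivations $R\to\C$ which visibly annihilate
every character (Sec.\ \ref{s_3}).
\end{itemize}
Apart from textbook facts, the only result we quote is the Fricke--Vogt theorem.

\section{A description of $\C[X_{SO(4,\C)}(F_2)]$ in trace coordinates}
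\label{s_coord}

For $g\in F_2$, let $t_g$ be the function $\rho\mapsto\tr\rho(g)$ on
$\Hom(F_2,SL(2,\C))$. The Fricke--Vogt theorem, \cite[Thm.~A]{Go}, says that
$\C[X_{SL(2,\C)}(F_2)]$ is the polynomial ring in the three independent variables
$$x_1=t_{\gamma_1},\qquad x_2=t_{\gamma_2},\qquad x_3=t_{\gamma_1\gamma_2}.$$
From now on $\{i,j,k\}=\{1,2,3\}$. The identities $t_{g^{-1}}=t_g$ and
$t_gt_h=t_{gh}+t_{gh^{-1}}$ give $t_{g^2}=t_g^2-2$ and the classical formulas
(cf.\ \cite[Sec.~2]{Go})
$$w_i=x_jx_k-x_i,\qquad \kappa=x_1^2+x_2^2+x_3^2-2-x_1x_2x_3$$
for the traces $w_1,w_2,w_3,\kappa$ of $\gamma_1\gamma_2^2$,
$\gamma_1^2\gamma_2$, $\gamma_1\gamma_2^{-1}$,
$\gamma_1\gamma_2\gamma_1^{-1}\gamma_2^{-1}$, respectively.

Equip $\C^2\otimes\C^2$ with the tensor square of the determinant form on $\C^2$,
and fix an orthonormal basis. Then $(a,a')\mapsto a\otimes a'$ is the standard
epimorphism $SL(2,\C)\times SL(2,\C)\to SO(4,\C)$, with kernel $\{\pm(I,I)\}$. So
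$R$ consists of the conjugation invariant regular functions on
$\Hom(F_2,SL(2,\C)\times SL(2,\C))$ which do not change when the images of
$\gamma_1$ and $\gamma_2$ are multiplied by signs $\ve_1$ and $\ve_2$.

We mark functions of the second factor by primes. The signs multiply the pairs
$(x_1,x_1')$, $(x_2,x_2')$, $(x_3,x_3')$ by $\ve_1$, $\ve_2$, $\ve_1\ve_2$.
Therefore
\begin{equation}\label{e_R}
\parbox{0.85\textwidth}{$R\subset\C[x_1,x_1',x_2,x_2',x_3,x_3']$ is spanned by
the monomials whose degrees in these three pairs are all even or all odd.}
\end{equation}
Let $f\mapsto f'$ be the involution exchanging each $x_i$ with $x_i'$, and write
$f^\pm=f\pm f'$. Call $f$ \emph{symmetric} if $f'=f$. Put
\begin{gather*}
m_i=x_ix_i',\qquad p_i=x_i^2+x_i'^2,\qquad d_i=x_i^2-x_i'^2,\\
c_0=x_1x_2x_3,\qquad c_i=x_i'x_jx_k,
\end{gather*}
and let $\A\subset R$ be the subalgebra generated by the $m_i$ and $p_i$. Its
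elements are symmetric, and it contains $d_i^2=p_i^2-4m_i^2$.

\begin{lemma}\label{span}
As an $\A$-module, $R$ is generated by the sixteen elements
\begin{gather}
1,\quad d_2d_3,\quad d_1d_3,\quad d_1d_2,\quad
c_0^+,\quad c_1^+,\quad c_2^+,\quad c_3^+,\label{e_sym}\\
d_1,\quad d_2,\quad d_3,\quad d_1d_2d_3,\quad
c_0^-,\quad c_1^-,\quad c_2^-,\quad c_3^-.\label{e_anti}
\end{gather}
\end{lemma}

\begin{proof}
Expand a monomial in $x_i,x_i'$ in powers of $x_i+x_i'$ and $x_i-x_i'$. Since
$(x_i\pm x_i')^2=p_i\pm2m_i\in\A$, it is an $\A$-linear combination of $1,d_i$ if
its degree is even, and of $x_i,x_i'$ if its degree is odd. By \eqref{e_R}, $R$
is thus generated by the eight products of distinct $d_i$'s and the eight cubic
monomials $c_0,c_0',\dots,c_3,c_3'$.
\end{proof}

\begin{lemma}\label{Q}
For all $g,h\in F_2$,
$$Q_4(g,h)=\pm4\,q(g,h),\quad\text{where}\quad q(g,h)=(t_gt_ht'_{gh})^-.$$
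\end{lemma}

\begin{proof}
For traceless $2\times2$ matrices $u,u'$, the matrix
$Z(u,u')=u\otimes I+I\otimes u'$ lies in the Lie algebra of $SO(4,\C)$, so it is
skew-symmetric. If $u$ and $u'$ have eigenvalues $\pm\alpha$ and $\pm\alpha'$,
then $Z(u,u')$ has eigenvalues $\pm\alpha\pm\alpha'$. Hence
$$(\Pf Z(u,u'))^2=\det Z(u,u')=(\alpha^2-\alpha'^2)^2
=\tfrac14\big(\tr(u^2)-\tr(u'^2)\big)^2.$$
Two polynomials with the same square agree up to a constant sign. The bilinear
form $\beta$ is symmetric and $\beta(Z,Z)=8\Pf Z$, so polarization gives
$$\beta\big(Z(u,u'),Z(v,v')\big)=\pm4\big(\tr(uv)-\tr(u'v')\big).$$

Let $\rho(g)=a\otimes a'$ and $\rho(h)=b\otimes b'$, and denote traceless parts
by the subscript $0$. Since $a^{\pm1}=\frac12t_gI\pm a_0$, and likewise for $a'$,
$$\rho(g)-\rho(g)^T=a\otimes a'-a^{-1}\otimes a'^{-1}=Z(t_g'a_0,\ t_ga_0').$$
The same holds for $h$, and $\tr(a_0b_0)=t_{gh}-\frac12t_gt_h$. Thus
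$$Q_4(g,h)=\pm4\Big(t_g't_h'\big(t_{gh}-\tfrac12t_gt_h\big)
-t_gt_h\big(t_{gh}'-\tfrac12t_g't_h'\big)\Big)=\mp4\,q(g,h).\qedhere$$
\end{proof}

We may therefore replace $Q_4$ by $q$ in Theorem \ref{main}. As
$\gamma_1\gamma_2^{-1}$ and $\gamma_2\gamma_1^{-1}$ both have trace
$w_3=x_1x_2-x_3$, the elements appearing there are
\begin{equation}\label{e_q}
\begin{aligned}
q(\gamma_1,\gamma_2)&=(x_1x_2x_3')^-=c_3^-,\\
q(\gamma_1\gamma_2^{-1},\gamma_2)&=(w_3x_2x_1')^-=m_1d_2-c_1^-,\\
q(\gamma_2\gamma_1^{-1},\gamma_1)&=(w_3x_1x_2')^-=m_2d_1-c_2^-,\\
q(g,g)&=\big(t_g^2(t_g'^2-2)\big)^-=-2(t_g^2)^-.
\end{aligned}
\end{equation}

\section{The trace algebra and the full trace algebra}\label{s_trace}

\begin{lemma}\label{FT}
The algebra $\FT$ is generated by $t_g^2$, $t_g'^2$ and $t_gt_g'$, for
$g\in F_2$.
\end{lemma}

\begin{proof}
A character of $SO(4,\C)$ is a regular class function of $(a,a')$, and so a
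polynomial in $\tr a$ and $\tr a'$. It is invariant under
$(a,a')\mapsto(-a,-a')$, so it is a polynomial in $(\tr a)^2$, $(\tr a')^2$ and
$\tr a\tr a'$. Conversely, these three functions are the characters of the
representations $a\otimes a$, $a'\otimes a'$ and $a\otimes a'$ of $SO(4,\C)$.
\end{proof}

\begin{proposition}\label{T}
$\T$ is the algebra of all symmetric elements of $R$.
\end{proposition}

\begin{proof}
The generators $\tau_g=t_gt_g'$ of $\T$ are symmetric. For the converse, note
that $\tau_{g^2}=(t_g^2-2)(t_g'^2-2)=\tau_g^2-2(t_g^2)^++4$. Hence
\begin{equation}\label{e_two}
t_gt_g'\in\T\quad\text{and}\quad(t_g^2)^+\in\T\qquad\text{for all }g\in F_2.
\end{equation}
Taking $t_g=x_i$ shows that $\A\subset\T$. The involution fixes the elements
\eqref{e_sym} and negates the elements \eqref{e_anti}. So, by Lemma \ref{span},
it suffices to show that the elements \eqref{e_sym} lie in $\T$.

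Take $t_g=w_i$ in \eqref{e_two}. We have
\begin{equation}\label{e_w}
\begin{aligned}
w_iw_i'&=m_jm_k+m_i-c_i^+,\\
w_i^2&=\tfrac14(p_j+d_j)(p_k+d_k)-2c_0+x_i^2.
\end{aligned}
\end{equation}
The first line gives $c_i^+\in\T$ for $i=1,2,3$. The second gives
$(w_i^2)^+=\frac12(p_jp_k+d_jd_k)-2c_0^++p_i$, whence
\begin{equation}\label{e_dd}
d_jd_k\equiv4c_0^+,
\end{equation}
where $\equiv$ means that the difference lies in $\T$.

It remains to show that $c_0^+\in\T$. For this take $t_g=\kappa=s-c_0$, where
$s=x_1^2+x_2^2+x_3^2-2$. Then
$$\kappa\kappa'=ss'+m_1m_2m_3-(s'c_0)^+.$$
Since $s^+$ and the $d_i^2$ belong to $\A$, \eqref{e_dd} and $c_i^+\in\T$ give
\begin{gather*}
4ss'=(s^+)^2-(d_1+d_2+d_3)^2\equiv-2(d_2d_3+d_1d_3+d_1d_2)\equiv-24c_0^+,\\
(s'c_0)^+=m_1c_1^++m_2c_2^++m_3c_3^+-2c_0^+\equiv-2c_0^+.
\end{gather*}
Thus $0\equiv\kappa\kappa'\equiv-6c_0^++2c_0^+=-4c_0^+$.
\end{proof}

\begin{remark}\upshape
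One can trade this computation for a citation, in the manner of
\cite[Sec.~2]{LS}. The flip of $\C^2\otimes\C^2$ is an orthogonal reflection
inducing $f\mapsto f'$, so the symmetric elements of $R$ are the
$O(4,\C)$-invariant functions on $SO(4,\C)^2$. By reductivity they extend to
$O(4,\C)$-invariant polynomials in two $4\times4$ matrices. By \cite{Pr}, these
are generated by traces of words in the matrices and their transposes.
\end{remark}

\section{Proof of Theorem \ref{main}(1) and (2)}\label{s_12}

Let $\M$ be the $\T$-module generated by the eight elements of part (1). By
Proposition \ref{T}, it contains $\A$ and the elements \eqref{e_sym}. By Lemma
\ref{span}, we only have to find the elements \eqref{e_anti} in $\M$.

The last line of \eqref{e_q} shows that $d_1,d_2,d_3$ and $(w_3^2)^-$ lie in
$\M$. So does $d_1d_2d_3$, because $d_1d_2\in\T$. The first three lines of
\eqref{e_q} now give $c_1^-,c_2^-,c_3^-\in\M$. Finally, by \eqref{e_w},
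$$2c_0^-=\tfrac12(p_1d_2+p_2d_1)+d_3-(w_3^2)^-\in\M.$$
This proves (1). Part (2) follows, since $\T\subset\FT$ and
$q(g,g)=-2(t_g^2-t_g'^2)\in\FT$ by Lemma \ref{FT}. \qed

\section{Proof of Theorem \ref{main}(3)}\label{s_3}

For $f\in R$, let $f(0)$ be the constant term of $f$. For $i=1,2,3$, let
$\lambda_i(f)$ be the coefficient of the monomial $c_i=x_i'x_jx_k$ in $f-f'$. It
depends only on the cubic part of $f$. By \eqref{e_R}, elements of $R$ have no
linear terms, so
$$\lambda_i(f_1f_2)=f_1(0)\lambda_i(f_2)+f_2(0)\lambda_i(f_1)
\qquad\text{for }f_1,f_2\in R.$$
In particular, the kernel of $\lambda_i$ is a subalgebra of $R$. It contains
$t_gt_g'$, which is symmetric. It also contains $t_g^2$ and $t_g'^2$, in which no
monomial mixes primed and unprimed variables. By Lemma \ref{FT}, it contains
$\FT$. Consequently, the linear map
$$\Lambda:R\to\C^4,\qquad
\Lambda(f)=\big(f(0),\lambda_1(f),\lambda_2(f),\lambda_3(f)\big),$$
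satisfies $\Lambda(rf)=r(0)\Lambda(f)$ for $r\in\FT$ and $f\in R$. That is, it
turns $\FT$-linear combinations into $\C$-linear ones. By \eqref{e_q}, it sends
$$1,\qquad q(\gamma_1\gamma_2^{-1},\gamma_2),\qquad
q(\gamma_2\gamma_1^{-1},\gamma_1),\qquad q(\gamma_1,\gamma_2)$$
to
$$(1,0,0,0),\qquad(0,-2,0,0),\qquad(0,0,-2,0),\qquad(0,0,0,2).$$
These vectors are linearly independent, so none of the four generators is an
$\FT$-linear combination of the others. In particular,
$Q_4(\gamma_1,\gamma_2)\notin\FT$. \qed

\begin{thebibliography}{ATZ}

\bibitem[ATZ]{ATZ} H.~Aslaksen, E.-C.~Tan, C.-B.~Zhu, Invariant theory of special
orthogonal groups, \emph{Pacific J. Math.} \textbf{168} (1995), 207--215.

\bibitem[Go]{Go} W.~M.~Goldman, Trace coordinates on Fricke spaces of some simple
hyperbolic surfaces, in \emph{Handbook of Teichm\"uller theory, Vol.~II},
Eur. Math. Soc., 2009, arXiv:0901.1404.

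\bibitem[LS]{LS} S.~Lawton, A.~S.~Sikora, Varieties of characters,
\emph{Algebr. Represent. Theory} \textbf{20} (2017), arXiv:1604.02164.

\bibitem[Pr]{Pr} C.~Procesi, The invariant theory of $n\times n$ matrices,
\emph{Adv. Math.} \textbf{19} (1976), 306--381.

\bibitem[S1]{S-gen} A.~S.~Sikora, Generating sets for coordinate rings of
character varieties, \emph{J. Pure Appl. Algebra} \textbf{217} (2013),
arXiv:1106.4837.

\bibitem[S2]{S-quo} A.~S.~Sikora, $G$-character varieties for $G=SO(n,\C)$ and
other not simply connected groups, \emph{J. Algebra} \textbf{429} (2015),
324--341, arXiv:1303.7181.

\bibitem[S3]{S-not} A.~S.~Sikora, $SO(2n,\C)$-character varieties are not
varieties of characters, \emph{J. Algebra} \textbf{478} (2017), arXiv:1503.08279.

\bibitem[Vi]{Vi} E.~B.~Vinberg, On invariants of a set of matrices,
\emph{J. Lie Theory} \textbf{6} (1996), 249--269.

\end{thebibliography}

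\end{document}
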